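\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{THE BRANNER--HUBBARD PROBLEM FOR MEROMORPHIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Call a transcendental meromorphic function with finitely many singular
values tame if each singular value has bounded ramification or a bounded
forward orbit. A necessary and sufficient condition is found for the Julia
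set of a tame function to be a Cantor set. It is a transcendental form of the
Branner--Hubbard criterion, and it allows singular values in the Julia set
with arbitrary recurrence. It applies to all elliptic functions, and it
completes, for tame functions, a necessary condition of Nayak and Zheng
involving omitted values. The criterion is shown to be false without
tameness. A function of finite order with an omitted value and only three
singular values is constructed whose Fatou set is connected, whose singular
orbits meet the Julia set in just two points, and which has a wandering Julia
component containing an arc. An elementary function whose singular values
behave in the same way has a Cantor Julia set.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\Ch=\C\cup\{\infty\}$ be a transcendental meromorphic function,
with Fatou set $\F(f)$ and Julia set $\J(f)=\Ch\setminus\F(f)$. Since $\J(f)$
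is compact and perfect, it is a Cantor set exactly when it is totally
disconnected. A Fatou component $U$ is \emph{invariant} if $f(U)\subset U$ and
\emph{completely invariant} if $f^{-1}(U)=U$. The \emph{singular values} of $f$
are its critical and asymptotic values in $\Ch$, and $f$ is of \emph{finite
type} if there are finitely many of them. We refer to \cite{berg93} for the
general theory. As in \cite{nz}, $M$ consists of the functions having a pole
that is not an omitted value, $O_f$ is the set of omitted values of $f$, and
$M_o=\{f\in M: O_f\neq\emptyset\}$.

Nayak and Zheng \cite{nz} studied how omitted values shape the topology of the
Julia set. One of their conclusions is that, for $f\in M_o$, the Julia set can
be totally disconnected only if $O_f$ lies in a single Fatou component. Their
examples show that under this condition $\J(f)$ may be connected, totally
disconnected, or neither. This leaves the problem of deciding when $\J(f)$ is
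a Cantor set.

For polynomials this is the subject of the Branner--Hubbard conjecture
\cite{bh}, proved by Qiu and Yin \cite{qy} and by Kozlovski and van Strien
\cite{kvs}. The Julia set is a Cantor set if and only if no periodic component
of the filled Julia set contains a critical point. For rational maps, see Zhai
\cite{zhai}. Recently Zeng \cite{zeng} proved that a wandering Julia component
of a rational map is a point whenever it meets the boundary of a Fatou
component. Pilgrim and Tan \cite{pt} had treated the geometrically finite case.

For transcendental functions, sufficient conditions are known when the singular
values are attracted to a fixed point. See Keen and Kotus \cite{kk} for the
tangent family, Hawkins and Koss \cite{hk} for Weierstrass elliptic functions,
and Baker, Dom\'{\i}nguez and Herring \cite{bdh} and Zheng \cite{zheng} for
general results. We know of no earlier criterion that allows arbitrary
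recurrent singular values in the Julia set. Some restriction on the singular
set is natural, since Mart\'{\i}-Pete, Rempe and Waterman \cite{mrw} showed
that every planar continuum with empty interior is a Julia component of some
meromorphic function.

This article gives such a criterion for functions of finite type under one
additional hypothesis, and shows that the hypothesis cannot be omitted. A
function of finite type may have infinitely many critical points, their
multiplicities may be unbounded, and it may have logarithmic singularities over
points of the Julia set. Orbits may also approach the essential singularity.
We show that in the tame case these features create no nondegenerate wandering
components, while in general they do. The results are stated in Section~2.
Section~3 contains the proofs of Theorems~\ref{main} and \ref{structure}, and
Section~4 contains the construction for Theorem~\ref{counter}.

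We write $\D$ for the unit disc and $D(a,r)$ for the disc with centre $a$ and
radius $r$. The word \emph{bounded} always means bounded in $\C$. For an
invariant Fatou component $U$ we put $X=\Ch\setminus U$. The components of $X$
are called the \emph{ends} of $U$, as in \cite{zeng}, and $X_z$ is the end
containing $z\in X$. Every end has a basis of neighbourhoods that are Jordan
domains with boundary in $U$. We call these its \emph{Jordan neighbourhoods}.

\section{Results}

Suppose that $U$ is completely invariant. Then $\J(f)=\partial U$, and the
components of $\J(f)$ are the boundaries of the ends. For an end $E$ put
$E_0=E$. If $E_n\ne X_\infty$, let $E_{n+1}$ be the end containing $f(E_n)$. If
$E_n=X_\infty$, the orbit of $E$ stops. We say that $E$ \emph{lands on} each of
the ends $E_n$. The end $E$ is \emph{periodic} if $E_q=E$ for some $q\ge1$, and
\emph{wandering} if all the $E_n$ are defined and distinct. Note that $E$ is a
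point if some $E_n$ is a point.

A singular value $v$ has \emph{bounded ramification} if it is not an asymptotic
value and the multiplicities of the solutions of $f(z)=v$ are bounded (compare
\cite{mb}). It has a \emph{bounded orbit} if all the points $f^n(v)$, $n\ge0$,
are defined and form a bounded set. A function $f\in M$ of finite type is
\emph{tame} if each of its singular values has at least one of these two
properties. By Theorem~B below, singular values in $\F(f)$ always have bounded
orbits. So tameness concerns only the singular values in $\J(f)$.

\begin{theorem}\label{main}
Let $f\in M$ be tame. Then $\J(f)$ is a Cantor set if and only if $f$ has an
invariant Fatou component $U$ with the following properties.
\begin{enumerate}
\item No end of $U$ contains two singular values.
\item No periodic end of $U$ contains a critical point.
\item For every asymptotic value $v\notin U$, the closure of the forward orbit
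of $v$ is disjoint from $X_\infty$.
\end{enumerate}
\end{theorem}

Condition (i) forces $U$ to be completely invariant (Lemma~\ref{ci}), so that
(ii) makes sense. The component $U$ may be attracting or parabolic. In the
attracting case we can also describe the ends when (ii) fails.

\begin{theorem}\label{structure}
Let $f\in M$ be tame and let $U$ be an invariant attracting domain satisfying
\textup{(i)}. Suppose that $X_\infty=\{\infty\}$, which is the case if $U$
contains all the asymptotic values. Then every end is a point or lands on a
periodic end containing a critical point. In particular, every wandering
component of $\J(f)$ is a point. Every periodic end is a point or the image,
under a quasiconformal map of the plane, of a component of the filled Julia set
of a polynomial.
\end{theorem}

For functions with omitted values we obtain a converse to the result of
\cite{nz} recalled above.

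\begin{cor}
Let $f\in M_o$ be tame, and suppose that all its asymptotic values are omitted.
Then $\J(f)$ is totally disconnected if and only if $O_f$ is contained in an
invariant Fatou component satisfying \textup{(i)} and \textup{(ii)}.
\end{cor}

\begin{proof}
If $\J(f)$ is totally disconnected, then $\F(f)$ is connected, and it contains
$O_f$ by \cite{nz}. Conditions (i) and (ii) follow from Theorem~\ref{main}.
Conversely, (iii) is vacuous when $O_f\subset U$.
\end{proof}

\begin{cor}
The Julia set of a nonconstant elliptic function is a Cantor set if and only if
some invariant Fatou component satisfies \textup{(i)} and \textup{(ii)}.
\end{cor}

\begin{proof}
An elliptic function has no asymptotic values, and it has finitely many
critical points modulo its periods. So it is tame and (iii) is vacuous.
\end{proof}

\begin{example}\label{cosine}
Let $v<\pi/2$ be close to $\pi/2$, put $\eta=\cos^2v$, and let
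\[
f(z)=\frac{v\eta}{\eta-\cos^2z}.
\]
The singular values are the omitted value $0$ and the critical values
$v\eta/(\eta-1)$ and $v$. Since $\eta$ is small, $f$ maps $D(0,1/2)$ compactly
into itself. So the first two singular values lie in an invariant attracting
domain. The third is a simple pole, and all its preimages are double. Thus $f$
is tame and (i) and (iii) hold. A periodic end containing a critical point
would land on $X_v$ and hence on $X_\infty$, which is impossible. Therefore
$\J(f)$ is a Cantor set. It contains infinitely many critical points.
\end{example}

The next result shows that a function whose singular values behave just as in
this example can have a quite different Julia set.

\begin{theorem}\label{counter}
There is a function $f\in M_o$ of finite order with exactly three singular
values and the following properties.
\begin{itemize}
\item[(a)] The Fatou set is a single attracting domain $U$. It contains the
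omitted value and one critical value. The other critical value is a simple
pole.
\item[(b)] The domain $U$ satisfies \textup{(i)--(iii)}, and every component of
$\J(f)$ that contains a critical point, a singular value or $\infty$ is a point.
\item[(c)] The Julia set has a wandering component that contains an arc.
\end{itemize}
\end{theorem}

So the Branner--Hubbard criterion fails for functions of finite type, and so
does the analogue of Zeng's theorem. They fail even when the singular orbits
meet the Julia set in a finite set. By Example~\ref{cosine}, a criterion for
all functions of finite type would have to involve more than the behaviour of
the singular orbits.

\begin{remark}
We do not characterise Cantor Julia sets among functions that are not tame. In
particular, we do not know whether the criterion can fail when no singular
value is mapped to $\infty$ by an iterate.
\end{remark}

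\begin{remark}
The polynomial theorem is used in our proof and is not reproved. It handles the
orbits that stay away from the essential singularity and from a parabolic
point. The other orbits are treated by first entry arguments of the kind that
is standard for puzzles; see \cite{qy,kvs,zeng}. In Theorem~\ref{counter},
zeros of very high multiplicity imitate a logarithmic singularity. This idea
was used by Bergweiler, Fagella and Rempe-Gillen \cite{bfr} to obtain entire
functions whose Julia sets are not locally connected.
\end{remark}

We use three known results.

\begin{thmA}[\cite{qy,kvs}]
Every wandering component of the filled Julia set of a polynomial of degree at
least two is a point.
\end{thmA}

\begin{thmB}[see \cite{bkl} and \cite{berg93}]
A meromorphic function of finite type has no wandering domains and no Baker
domains. Every cycle of attracting or parabolic domains contains a singular
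value. The boundary of a Siegel disc or a Herman ring lies in the closure of
the union of the singular orbits.
\end{thmB}

\begin{thmC}[Shishikura's surgery principle; see \cite{shi,bf}]
Let $G:\C\to\Ch$ be quasiregular, and meromorphic outside a closed set which
each orbit visits at most $N$ times, for some fixed $N$. Then there is a
quasiconformal map $\varphi$ of $\Ch$ fixing $0$ and $\infty$ such that
$\varphi\circ G\circ\varphi^{-1}$ is meromorphic in $\C$.
\end{thmC}

\section{Proofs of Theorems~\ref{main} and \ref{structure}}

Throughout this section $f\in M$ is of finite type, and $U$ is an invariant
Fatou component satisfying (i). Tameness is not needed until
Lemma~\ref{unbounded}. The first lemma is the standard consequence of the
classification of the coverings of a punctured disc.

\begin{lem}\label{cover}
Let $Y\subset\Ch$ be a simply connected hyperbolic domain containing at most
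one singular value, and let $Y'$ be a component of $f^{-1}(Y)$. Then $Y'$ is
simply connected, and one of the following holds.
\begin{itemize}
\item[(a)] The map $f:Y'\to Y$ is conformal.
\item[(b)] The map $f:Y'\to Y$ is proper and has exactly one critical point.
Its degree is the local degree at that point.
\item[(c)] The domain $Y$ contains an asymptotic value $v$, the map
$f:Y'\to Y\setminus\{v\}$ is a universal covering, and $Y'$ is unbounded.
\end{itemize}
If $Y$ is a Jordan domain with no singular value on its boundary, then the
boundary of $Y'$ in $\C$ is a single curve, and $Y'$ is bounded in cases
\textup{(a)} and \textup{(b)}.
\end{lem}

\begin{lem}\label{ci}
The component $U$ is completely invariant, and it is attracting or parabolic.
If $X_\infty\ne\{\infty\}$, then some end that is not a point contains an
asymptotic value.
\end{lem}

\begin{proof}
Let $T\subset U$ be a compact connected set bounded by finitely many disjoint
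Jordan curves. Take it so large that it meets $f(U)$, contains the singular
values in $U$ in its interior, and separates the other singular values from
each other. This is possible by (i). By Lemma~\ref{cover}, the components of
$f^{-1}(\Ch\setminus T)$ have connected boundaries. Their closures are disjoint
and form a locally finite family in $\C$. A segment joining two points of
$f^{-1}(T)$ meets finitely many of these components, and it can be diverted
along their boundaries. So $f^{-1}(T)$ is connected. It lies in $\F(f)$ and
meets $U$, and hence it lies in $U$. Such sets $T$ exhaust $U$, so
$f^{-1}(U)=U$. In particular $f$ is not injective on $U$. By Theorem~B, $U$ is
attracting or parabolic.

Suppose that $X_\infty\ne\{\infty\}$, and let $Z$ be a component of
$X_\infty\setminus\{\infty\}$. By the boundary bumping theorem, $Z$ is
unbounded. The set $f(Z)$ lies in an end $E$, which is not a point because $f$
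is not constant on $Z$. Choose a Jordan neighbourhood $Y$ of $E$ whose closure
contains no singular value outside $E$. The component of $f^{-1}(Y)$ containing
$Z$ is unbounded. So $E$ contains an asymptotic value by Lemma~\ref{cover}.
\end{proof}

Let $p$ be the fixed point to which the orbits in $U$ converge. Let $P$ be a
closed disc about $p$ or a closed attracting petal, chosen so that
$P\subset U\cup\{p\}$ and $f(P)\subset P$. Every compact subset of $U$ is mapped
into $P$ by all sufficiently high iterates. For a compact connected set
$T\subset U$ meeting $P$, put
\[
C=P\cup\bigcup_{n\ge0}f^n(T).
\]
This set is compact and connected, $f(C)\subset C$ and $C\subset U\cup\{p\}$.
We can arrange that $C$ contains any given compact subset of $U$. We always
require that $C$ contains the singular values in $U$, together with Jordan
curves separating the other singular values from each other.

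The \emph{pieces of depth $0$} are the components of $\Ch\setminus C$. The
\emph{pieces of depth $n+1$} are the components of the preimages of the pieces
of depth $n$. Since $f(C)\subset C$, each piece of depth $n+1$ lies in a piece
of depth $n$. Hence two pieces are either nested or disjoint, and each piece
contains at most one singular value. By induction, all pieces are simply
connected and Lemma~\ref{cover} applies to them.

Call an end $E$ \emph{regular} if all the $E_n$ are defined and none of them
contains $p$. A regular end lies in a piece $Y_n(E)$ of each depth $n$. If $N$
is a Jordan neighbourhood of $E$, then $f^n(\partial N)\subset C$ for large
$n$. Therefore
\begin{equation}\label{shrink}
Y_n(E)\subset N\quad\text{for all large }n.
\end{equation}
Note also that if $Q$ is a piece of depth $0$ with $p\notin\partial Q$, then
$\partial Q\subset U$. So $X\cap Q$ is compact.

\begin{lem}\label{degree}
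Let $E$ be a regular end and $Q$ a piece of depth $0$ with $p\notin\partial Q$.
Suppose that, for some $D$ and infinitely many $n$, the iterate $f^n$ maps
$Y_n(E)$ properly onto $Q$ with degree at most $D$. Then $E$ is a point.
\end{lem}

\begin{proof}
Choose a closed Jordan disc $K$ with $X\cap Q\subset K\subset Q$, and let
$\mu>0$ be the modulus of $Q\setminus K$. For the given $n$, a curve joining
$E$ to $\partial Y_n(E)$ is mapped by $f^n$ to a curve joining $K$ to
$\partial Q$. Pull back the extremal metric of $Q\setminus K$ by $f^n$. Its
area is multiplied by at most $D$, so the annulus $Y_n(E)\setminus E$ has
modulus at least $\mu/D$. If $E$ were not a point, these moduli would tend to
$0$ by \eqref{shrink}.
\end{proof}

Now suppose that $E$ and $Q$ are as in the first sentence of
Lemma~\ref{degree}, and that $E_n\subset Q$ exactly at the times
$n_1<n_2<\cdots$, infinitely many in number. Let $R_i$ be the piece of depth
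$n_{i+1}-n_i$ containing $E_{n_i}$. We call the sets $R_i\subset Q$ the
\emph{return pieces} of $E$. For $0<j<n_{i+1}-n_i$, the set $f^j(R_i)$ lies in
a piece of depth $0$ other than $Q$. So every point of $R_i$ first returns to
$Q$ after exactly $n_{i+1}-n_i$ steps. It follows that
\begin{equation}\label{same}
E_l\subset R_i\ \text{ implies that }\ l=n_{i'}\ \text{ for some $i'$ with }\
R_{i'}=R_i.
\end{equation}

\begin{lem}\label{returns}
Suppose that there are infinitely many different return pieces. Suppose also
that there is a number $D_0$ such that $f$ is proper of degree at most $D_0$ on
$Y_n(E_j)$ whenever $n\ge1$ and $E_{j+n}\subset Q$. Then $E$ is a point.
\end{lem}

\begin{proof}
Let $R$ be a return piece, and let $i$ be the least index with $R_i=R$. Put
$m=n_i$ and $n=n_{i+1}$. By \eqref{same}, $m$ is the first time at which the
orbit of $E$ enters $R$. For $0\le j\le n$ put $Z_j=Y_{n-j}(E_j)$. Then $Z_j$
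is a component of $f^{-1}(Z_{j+1})$ for $j<n$, and $Z_m=R$ and $Z_n=Q$.

Suppose that $j<l$ and that $Z_j$ meets $Z_l$. Then $E_j\subset Z_j\subset Z_l$.
If $l\le m$, this gives $E_{j+m-l}\subset R$, contrary to the choice of $m$. If
$j>m$, it gives $E_{j+n-l}\subset Q$ with $m<j+n-l<n$, which is also
impossible. So $Z_0,\dots,Z_m$ are pairwise disjoint, and so are
$Z_{m+1},\dots,Z_n$.

Each singular value therefore lies in at most two of these pieces. The map
$f:Z_j\to Z_{j+1}$ is conformal unless $Z_{j+1}$ contains a singular value.
Hence $f^n:Y_n(E)\to Q$ has degree at most $D_0^{2s}$, where $s$ is the number
of singular values. Different return pieces give different values of $n$, so
Lemma~\ref{degree} applies.
\end{proof}

The next lemma is a form of the straightening theorem for generalised
polynomial-like maps (compare \cite{lm}). We include a proof because the range
may be disconnected.

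\begin{lem}\label{straight}
Let $V=V_1\cup\dots\cup V_k$ and $V'=V'_1\cup\dots\cup V'_m$ be unions of
bounded smooth Jordan domains with disjoint closures, and let
$\overline{V'}\subset V$. Let $g$ be holomorphic near $\overline{V'}$, with no
critical point on $\partial V'$, and suppose that $g$ maps each $V'_j$ properly
onto some $V_{i(j)}$. Put
\[
K(g)=\{z: g^n(z)\in V'\text{ for all }n\ge0\}.
\]
If $K(g)$ has more than one point, then a quasiconformal map of the plane
conjugates $g|_{V'}$ to a restriction of a polynomial of degree at least two.
It maps each component of $K(g)$ onto a component of the filled Julia set.
\end{lem}

\begin{proof}
Let $d_j$ be the degree of $g$ on $V'_j$. By the Schwarz lemma and the
assumption on $K(g)$, we have $\sum d_j\ge2$. Choose smooth Jordan domains
$V''_j\supset\overline{V'_j}$ with disjoint closures contained in $V$. Put
$q(z)=\prod_j(z-j)^{d_j}$. For small $r>0$, the set $\{|q|<r\}$ consists of
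smooth Jordan domains $L_1,\dots,L_m$, and $q$ has degree $d_j$ on $L_j$. Let
$\theta$ be a diffeomorphism of $\C$, equal to the identity near $\infty$, with
$\theta(V''_j)=L_j$ for all $j$. Take $R$ so large that
$\overline V\subset D(0,R)$, and that $\theta(z)=z$ and $R|q(z)|/r\ge2|z|$ for
$|z|\ge R$.

Define $G=g$ on $\overline{V'}$, and $G=(R/r)\,q\circ\theta$ outside
$\bigcup V''_j$. On each annulus $\overline{V''_j}\setminus V'_j$, interpolate
by a smooth covering of degree $d_j$ onto $\overline{D(0,R)}\setminus V_{i(j)}$.
For $i\neq i(j)$, the preimage of $\overline{V_i}$ in this annulus consists of
$d_j$ closed discs, each mapped diffeomorphically. We precompose $G$ with a
diffeomorphism that preserves these discs and is supported close to them, so as
to make $G$ conformal in each of them.

Now $G$ is quasiregular, and it is holomorphic on $G^{-1}(V)$ and for $|z|>R$.
A point outside $V$ is mapped into $\{|z|\ge R\}$ and then tends to $\infty$.
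So each orbit meets the support of the dilatation a bounded number of times. By
Theorem~C, $G$ is quasiconformally conjugate to a polynomial of degree
$\sum d_j$.

The points of $\partial V'$ escape under $G$. Let $L$ be a connected set of
non-escaping points that meets $K(g)$. Each $G^n(L)$ meets $V'$ and misses
$\partial V'$, so $L\subset K(g)$. This proves the last assertion.
\end{proof}

\begin{lem}\label{bounded}
If $U$ is parabolic, assume that $X_p=\{p\}$ or $X_p=X_\infty$. Let $E$ be an
end such that all the $E_n$ are defined and the closure $\Lambda$ of
$\bigcup_n E_n$ is disjoint from $X_\infty$. Then $E$ is a point or lands on a
periodic end containing a critical point.
\end{lem}

\begin{proof}
The set $\Lambda$ is a compact subset of $X\cap\C$, and
$f(\Lambda)\subset\Lambda$. Cover it by finitely many bounded Jordan
neighbourhoods of ends. If $p\notin\Lambda$, then $\Lambda$ meets no end
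containing $p$, and we choose these neighbourhoods so that their closures avoid
$p$. Take $C$ to contain their boundaries. Then all pieces that meet $\Lambda$
lie in a fixed bounded set, in which $f$ has finitely many critical points. By
Lemma~\ref{cover}, there is a $D_0$ such that $f$ is proper of degree at most
$D_0$ on each piece of positive depth that meets $\Lambda$. This remains true
if $C$ is enlarged.

\smallskip
\noindent\underline{Case I: $p\in\Lambda$.}
Then $U$ is parabolic and $X_p=\{p\}$. We may assume that $E$ is regular, since
otherwise it is a point. An attracting petal at $p$ that is not in $U$ would
lie in $X_p$, so there is none. Hence every orbit that tends to $p$ without
hitting $p$ lies in $U$. It follows that the orbit of a point of $E$
accumulates at some $z\ne p$.

Enlarge $C$ so that it contains the boundary of a Jordan neighbourhood of $X_z$
whose closure avoids $p$. Let $Q$ be the piece of depth $0$ containing $z$.
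Then $p\notin\overline Q$, and $E_n\subset Q$ for infinitely many $n$. The ends
$E_n$ also come arbitrarily close to the fixed point $p$. So the gaps between
consecutive visits to $Q$ are unbounded, and there are infinitely many
different return pieces. By Lemma~\ref{returns}, $E$ is a point.

\smallskip
\noindent\underline{Case II: $p\notin\Lambda$.}
Let $Q_1,\dots,Q_k$ be the pieces of depth $0$ that meet $\Lambda$. Each
$X\cap Q_i$ is compact. So there are smooth Jordan domains $V_i$ with
$X\cap Q_i\subset V_i$ and $\overline{V_i}\subset Q_i$. Put $V=\bigcup V_i$.
Since $\partial V\subset U$, there is an $N\ge1$ with
$f^N(\partial V)\subset C$.

Let $Y$ be one of the finitely many pieces of depth $N$ that meet $\Lambda$. It
misses $\partial V$, so it lies in $V$. The iterate $f^N$ maps $Y$ properly
onto some $Q_i$. Singular values that lie in pieces belong to $X$, and so the
critical values of $f^N|_Y$ lie in $X\cap Q_i\subset V_i$. Therefore
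$Y\cap f^{-N}(V_i)$ is a smooth Jordan domain compactly contained in $Y$.

Let $V'$ be the union of these Jordan domains, and put $g=f^N$. Then
$\Lambda\subset K(g)$. Also $K(g)\subset X$, because every orbit in $U$ ends up
in $C$. So all the $E_n$ are components of $K(g)$.

Suppose that $E$ is not a point. By Lemma~\ref{straight} and Theorem~A, $E$
lands on a periodic end $E^*$, which is not a point either. Suppose that no end
in the cycle of $E^*$ contains a critical point. By \eqref{shrink}, there is an
$n_0$ such that the pieces of depth greater than $n_0$ around these ends
contain no critical point. Then $f^n$ has degree at most $D_0^{n_0}$ on
$Y_n(E^*)$ for every $n$. By Lemma~\ref{degree}, $E^*$ is a point, which is a
contradiction.
\end{proof}

\begin{lem}\label{unbounded}
Suppose that $f$ is tame and $X_\infty=\{\infty\}$. If all the $E_n$ are defined
and $\bigcup_nE_n$ is unbounded, then $E$ is a point.
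\end{lem}

\begin{proof}
An end containing $p$ would be fixed and bounded, so $E$ is regular. Choose a
Jordan neighbourhood of $\infty$ whose closure avoids $p$ and all the bounded
singular orbits. Take $C$ to contain its boundary, and let $Q$ be the piece of
depth $0$ containing $\infty$. Then $E_n\subset Q$ for infinitely many $n$.

Suppose that a piece of depth $n\ge0$ is mapped into $Q$ by $f^n$ and contains
a singular value $v$. Then $f^n(v)\in Q$, so $v$ does not have a bounded orbit.
By tameness, $v$ has bounded ramification. Lemma~\ref{cover} now gives a number
$D_0$ such that $f$ is proper of degree at most $D_0$ on every piece of depth
$n\ge1$ that is mapped into $Q$ by $f^n$.

In particular, each return piece $R\subset\C$ is mapped properly onto $Q$ by an
iterate. Since $X\cap Q$ is compact, $X\cap R$ is a compact subset of $\C$.
The ends $E_n$ that do not lie in $Q$ are contained in the bounded set
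$\Ch\setminus Q$. If there were only finitely many return pieces,
$\bigcup_nE_n$ would therefore be bounded. So there are infinitely many, and
Lemma~\ref{returns} applies.
\end{proof}

\begin{lem}\label{parabolic}
Suppose that $U$ is parabolic, that $X_p\ne X_\infty$, and that $X_p$ contains
no critical point. Then $X_p=\{p\}$.
\end{lem}

\begin{proof}
We have $f(X_p)\subset X_p$. Let $N$ be a bounded Jordan neighbourhood of $X_p$
that contains no critical point. Let $Y$ be a bounded Jordan neighbourhood of
$X_p$ that misses the compact set $f(\partial N)\subset U$ and contains no
singular value outside $X_p$. The component of $f^{-1}(Y)$ containing $X_p$
lies in $N$. By Lemma~\ref{cover}, it is mapped conformally onto $Y$. The
inverse branch $\psi$ maps $X_p$ onto a connected subset of $X$ that contains
$X_p$. So $\psi(X_p)=X_p$.

An attracting petal at $p$ that is not in $U$ would lie in $X_p$. The inverse
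$\Psi$ of its Fatou coordinate would then extend, by the formula
$\Psi(\zeta)=\psi^n(\Psi(\zeta+n))$, to a bounded nonconstant entire function.
So there is no such petal. Hence the points of $X\setminus\{p\}$ near $p$ lie
in a repelling petal, on which $\psi^n\to p$ uniformly.

Take $C\supset\partial Y$. Let $\Omega\subset Y$ be the union of the pieces of
depth $0$ that meet $X_p$, so that $X_p\setminus\{p\}\subset\Omega$. Since
$f(C)\subset C$ and $\psi(X_p)=X_p$, we have $\psi(\Omega)\subset\Omega$. Every
component of $X_p\setminus\{p\}$ accumulates at $p$, so every piece in $\Omega$
meets the repelling petal. By Vitali's theorem, $\psi^n\to p$ locally uniformly
in $\Omega$. Thus $\psi^n\to p$ uniformly on $X_p$. As $\psi^n(X_p)=X_p$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\J(f)$ is a Cantor set. Then $U=\F(f)$ is connected and all its
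ends are points. So (i) holds. Condition (ii) holds because a periodic critical
point lies in the Fatou set. By tameness, asymptotic values have bounded
orbits, and this gives (iii).

Conversely, let $U$ satisfy (i)--(iii). If $U$ is parabolic and
$X_p\ne X_\infty$, then $X_p$ is periodic. So $X_p=\{p\}$ by (ii) and
Lemma~\ref{parabolic}. Hence the first assumption of Lemma~\ref{bounded} is
satisfied.

Let $v\in X$ be an asymptotic value. By (iii), the orbit of $v$ misses some
Jordan neighbourhood of $X_\infty$. The ends on which $X_v$ lands miss this
neighbourhood too, since they are connected and avoid its boundary. By
Lemma~\ref{bounded} and (ii), $X_v$ is a point. Lemma~\ref{ci} now shows that
$X_\infty=\{\infty\}$.

Let $E$ be any end. If $E$ lands on $X_\infty$, it is a point. Otherwise all
the $E_n$ are defined. If their union is bounded, $E$ is a point by
Lemma~\ref{bounded} and (ii). If it is unbounded, $E$ is a point by
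Lemma~\ref{unbounded}. So $X$, and with it $\J(f)$, is totally disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
If $U$ contains all the asymptotic values, then $X_\infty=\{\infty\}$ by
Lemma~\ref{ci}. An end that lands on $X_\infty$ is a point, and
Lemmas~\ref{bounded} and \ref{unbounded} cover all other ends. The assertion
about wandering components follows because the components of $\J(f)$ are the
boundaries of the ends. A periodic end falls under Case~II of the proof of
Lemma~\ref{bounded}. It is therefore a component of $K(g)$, and
Lemma~\ref{straight} gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{counter}}

Let $B_0$ be a large number, and put
\[
B_j=\exp(2B_{j-1}),\qquad I_j=[B_{j-1}^8,\,B_j]\qquad(j\ge1).
\]
All estimates below hold for every $j$ once $B_0$ is sufficiently large. We
first construct an entire function that decays exponentially on the intervals
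$I_j$ and yet has no finite asymptotic value.

\begin{lem}\label{entire}
There is an entire function $g(z)=\prod_{j\ge1}(1-z/x_j)^{m_j}$, with
$B_0<x_1<x_2<\cdots$ and even integers $m_j\to\infty$, that has the following
properties.
\begin{itemize}
\item[(a)] We have $|g(z)|\le e^{|z|}$ for all $z$, and
$|\log(e^zg(z))|\le 2/B_0$ for $|z|\le B_0$.
\item[(b)] For $x\in I_j$, we have
$\frac12e^{-x}\le g(x)\le\exp\big(-x/(2B_{j-1})\big)$.
\item[(c)] Apart from the zeros, the critical points of $g$ are one point $y_j$
in each interval $(x_j,x_{j+1})$. They satisfy $\frac12\le g(y_j)\le1$.
\item[(d)] The function $g$ has no finite asymptotic value.
\end{itemize}
\end{lem}

\begin{proof}
Choose even integers $m_j\in[B_{j-1}^3,2B_{j-1}^3]$, and put $s_0=1$ and
$\Pi_0=1$. We shall choose numbers $t_j\in[\frac12,\frac9{10}]$ inductively,
and define
\[
x_j=\frac{m_j}{t_js_{j-1}},\qquad s_j=(1-t_j)s_{j-1},\qquad
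\Pi_j(z)=\prod_{k\le j}\Big(1-\frac z{x_k}\Big)^{m_k},\qquad
g_j(z)=e^{-s_jz}\,\Pi_j(z).
\]
Fix $j\geq1$ and write $B=B_{j-1}$. For any choice of the $t_k$, we have
\[
B^{-1}\le10^{-j}\le s_j\le2^{-j},\qquad B^3\le m_j\le x_j\le B^4,
\]
and $x_j\ge2x_{j-1}$ if $j\ge2$. The degree of $\Pi_{j-1}$ is at most
$(\log B)^3$, and the degree of $\Pi_j$ is at most $4B^3$. Moreover
$1\le\Pi_j(x)\le x^{\deg\Pi_j}$ for $x\ge2x_j$.

For $x=ux_j$ with $u>1$, we have
\[
\log g_j(x)=\log\Pi_{j-1}(x)+m_j\Big(\log(u-1)-\frac{1-t_j}{t_j}\,u\Big),
\qquad 0\le\log\Pi_{j-1}(x)\le5u(\log B)^4.
\]
If $t_j=\frac9{10}$, then $\log g_j(x)>0$ for $u=9$. If $t_j=\frac12$, the
large bracket is at most $-u/2$, and so $\log g_j(x)<0$ for all $u>1$. By
continuity, we can choose $t_j$ so that
\begin{equation}\label{max}
\max_{x\ge x_j}g_j(x)=1.
\end{equation}
This completes the inductive definition. For $x\ge B^8$ we have
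$4B^3\log x\le x/(2B)$, and hence
\begin{equation}\label{decay}
e^{-x}\le g_j(x)\le\exp\big(-x/(2B)\big).
\end{equation}
In particular, the maximum in \eqref{max} is attained in $(x_j,B^8)$.

Put $W(\zeta)=(1-\zeta)e^\zeta$. Since $s_{j-1}-s_j=m_j/x_j$, we have
$g_j(z)=g_{j-1}(z)W(z/x_j)^{m_j}$, where $g_0(z)=e^{-z}$. Now
$|\log W(\zeta)|\le|\zeta|^2$ for $|\zeta|\le\frac12$, and $0\le W\le1$ on
$[0,1]$. So $g_j$ converges locally uniformly to an entire function $g$, and
for $j\ge0$ we have
\begin{equation}\label{tail}
\Big|\log\frac{g(z)}{g_j(z)}\Big|\le\sum_{k>j}\frac{B_j^2}{m_k}\le\frac2{B_j}
\quad(|z|\le B_j),\qquad 0\le g(x)\le g_j(x)\quad(0\le x\le x_{j+1}).
\end{equation}
Since $s_j\to0$, the function $g$ is the stated product, and
$\sum m_j/x_j=1$. This gives the first part of (a), and \eqref{tail} with $j=0$
gives the second. Property (b) follows from \eqref{decay} and \eqref{tail},
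since $B_j<x_{j+1}$.

The function $g'/g=\sum m_j/(z-x_j)$ has no zeros off the real axis. It is
negative on $(-\infty,x_1)$, and it decreases from $+\infty$ to $-\infty$ on
each interval $(x_j,x_{j+1})$. So it has exactly one zero $y_j$ in that
interval, at which $g$ attains its maximum there. By \eqref{max} and
\eqref{tail}, $\frac12\le g(y_j)\le1$. This proves (c).

Since $|g(z)|\ge g(|z|)$, we have $|g|\ge\frac12$ on the circles $|z|=y_j$. So
$0$ is not an asymptotic value. Suppose that $g\to w\in\C\setminus\{0\}$ along
a curve tending to $\infty$. Reflect those parts of the curve that lie in the
lower half-plane. We obtain a curve $\gamma$ in the closed upper half-plane
along which $g$ accumulates only at $w$ and $\overline w$. After deleting an
initial part of $\gamma$, a continuous argument of $g$ is bounded on $\gamma$.

Such an argument is $-\sum m_k\vartheta_k(z)$, where
$\vartheta_k(z)=-\arg(1-z/x_k)\in[0,\pi]$. As $m_k\to\infty$, there is a $k$
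with $\vartheta_k<\pi/4$ on $\gamma$. Hence $\operatorname{Re}z<0$ for all
large $z\in\gamma$. But there $|g(z)|\ge|z/x_1|^{m_1}\to\infty$. This
contradiction proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $\eta=g(10)$ and
\[
L(w)=\frac{10\eta}{\eta-w}.
\]
By Lemma~\ref{entire}(a), the functions $g$ and $g'$ are as close as we wish to
$e^{-z}$ and $-e^{-z}$ on $\overline{D(0,12)}$. In particular, $\eta$ is close
to $e^{-10}$. Hence $|L(w)|<1/100$ for $|w|\ge\frac14$, and $|g|>\frac14$ on
$\overline\D$. So $L\circ g$ maps $\overline\D$ into $D(0,1/100)$. It has a
simple pole at $L(0)=10$.

\smallskip
\emph{Merging the critical values.} Let $\Delta=D(\frac34,\frac12)$, and let
$\Delta_j$ be the component of $g^{-1}(\Delta)$ containing $y_j$. It is simply
connected by the maximum principle, and it is symmetric in the real axis. So it
meets the real axis in an interval. This interval contains no zero of $g$, and
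hence the domains $\Delta_j$ are distinct. If $e^{-z}\in\overline\Delta$, then
$|z|<2$ or $|z|>5$. So $g$ omits $\overline\Delta$ on the circle $|z|=3$, and
therefore $\Delta_j\cap\overline\D=\emptyset$.

By Lemma~\ref{entire}(c), there are quasiconformal maps $h_j$ of $\C$ with
uniformly bounded dilatation such that $h_j(g(y_j))=\frac34$ and $h_j$ is the
identity outside $D(\frac34,\frac13)$. Define
\[
G=L\circ h_j\circ g\quad\text{on }\Delta_j,\qquad G=L\circ g\quad\text{elsewhere}.
\]
This map is quasiregular and omits $0$. Its branch values are $L(0)=10$ and
$L(\frac34)\in\D$. It has no asymptotic value other than $0$. Indeed, suppose
that $L^{-1}\circ G$ tends to a finite limit along a curve. If the limit lies
in $\Delta$, the curve eventually stays in one component of $g^{-1}(\Delta)$.
If not, then $L^{-1}\circ G=g$ on the final part of the curve. In both cases
$g$ would have a finite asymptotic value.

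The map $G$ is holomorphic on $\D$, and it sends $\D$ and every $\Delta_j$ into
$D(0,1/100)$. So each orbit meets $\bigcup\Delta_j$ at most once. By Theorem~C,
there is a quasiconformal map $\varphi$ fixing $0$ and $\infty$ such that
$f=\varphi\circ G\circ\varphi^{-1}$ is meromorphic.

The function $f$ omits $0$ and has infinitely many poles, so $f\in M_o$. Its
singular values are $0$, $\varphi(L(\frac34))$ and the simple pole
$v=\varphi(10)$. By Lemma~\ref{entire}(a), $|1/G(z)|=O(e^{|z|})$. Since
$\varphi$ and $\varphi^{-1}$ are H\"older continuous on the sphere, the entire
function $1/f$ has finite order. Hence so does $f$.

\smallskip
\emph{Proof of \textup{(a)} and \textup{(b)}.} The set $\varphi(\D)$ lies in an
invariant attracting domain $U$, which contains all the singular values except
$v$. The singular orbits accumulate only at the attracting fixed point. By
Theorem~B, every Fatou component is eventually mapped into $U$. Conditions (i)
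and (iii) clearly hold. By Lemma~\ref{ci}, $U$ is completely invariant, so
$\F(f)=U$. The same lemma gives $X_\infty=\{\infty\}$. Every end that contains
$v$ or a critical point lands on $X_\infty$. It is therefore a point and is not
periodic. This proves (a) and (b).

\smallskip
\emph{Proof of \textup{(c)}.} Let $x\in I_j$ and $w=g(x)$. By
Lemma~\ref{entire}(b),
\[
\tfrac12e^{-B_j}\le w\le\exp(-B_{j-1}^7/2).
\]
So $w$ is very small, and
\[
G(x)=L(w)=10+\frac{10w}{\eta-w}\in(10,11).
\]
On $(10,11)$ we have $0<g<\frac14$, and hence $G=L\circ g$ there. By the mean
value theorem, there is a $\xi\in(10,11)$ with
\[
G^2(x)=\frac{10\eta}{g(10)-g(L(w))}=\frac{\eta(\eta-w)}{|g'(\xi)|}\cdot\frac1w.
\]
The first factor on the right lies between $e^{-11}$ and $1$. Therefore
\[
B_j^8=e^{16B_{j-1}}\le e^{-11}\exp(B_{j-1}^7/2)\le G^2(x)\le2e^{B_j}\le B_{j+1}.
\]
Thus $G^2(I_j)\subset I_{j+1}$ for all $j$, and $f^{2n}\to\infty$ on the arc
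$\varphi(I_1)$. This arc does not meet $U$, so it lies in a component $E$ of
$\J(f)$.

Since $E$ is not a point, it does not land on $X_\infty=\{\infty\}$. So all the
$E_n$ are defined and each of them is bounded. Their union is unbounded, and
hence they are pairwise distinct. Therefore $E$ is a wandering component of
$\J(f)$ containing an arc.
\end{proof}

\end{document}
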